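\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{\bf Hochschild homology as Poisson homology for Calabi-Yau algebras and algebras of solvable type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Pichereau attached a 3-Calabi-Yau algebra $B(f)$ to each non-degenerate quadratic relation $f$ in $n$ variables. For the Jordan relation in two variables, they identified its Hochschild homology with a Poisson homology and computed it. We extend this theorem in two directions. First, we prove the degeneration of the spectral sequence for every $n$ and every $f$, and we give the Hilbert series of the Hochschild and cyclic homology for $n\geq 3$, roots of unity included. Second, we show that every algebra of solvable type whose commutation factors generate a torsion-free group has the Hochschild and cyclic homology of a polynomial Poisson algebra. Nothing is assumed on the dimension or on the singularities, the parameters need not be generic, and the torsion hypothesis cannot be removed.
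\end{abstract}

\section{Introduction}

When a non-commutative algebra deforms a Poisson algebra, one hopes to read its homological invariants on the latter, where differential forms are available. We work over $\C$ and consider the question raised in this form in~\cite{BP}.

\medskip
(Q) If $A$ deforms the Poisson algebra $S$, does $HH_\bullet(A)$ agree with $HP_\bullet(S)$?
\medskip

For formal deformations, the formality theorems of Kontsevich~\cite{Ko} and Shoikhet~\cite{Sh1} give a positive answer. Algebras whose parameters are complex numbers have been treated family by family, mostly through the spectral sequence of Brylinski~\cite{Br}. Kassel~\cite{Kas} settled the case of enveloping and Sridharan algebras, and Wambst~\cite{Wa} computed the homology of quantum affine spaces. Van den Bergh~\cite{VdB}, Marconnet~\cite{Ma} and Etingof and Ginzburg~\cite{EG2} treated three-dimensional algebras with generic parameters whose Poisson potential has an isolated singularity. Berger and Pichereau~\cite[Theorem 1.1]{BP} gave an example with non-isolated singularities. For the Jordan type algebra
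\begin{equation}\label{jordan}
zy=yz+2xz,\qquad zx=xz,\qquad yx=xy+x^2,
\end{equation}
they proved that the spectral sequence degenerates, and they computed its limit, the Poisson homology of the potential $-x^2z$.

The algebra (\ref{jordan}) lies in two large classes, and we answer (Q) for both. The first class comes from~\cite{BP}. Let $V$ have dimension $n\geq2$, let $f\in V\otimes V$ be non-degenerate, and set $A(f)=T(V)/(f)$. Denoting the flip by $\tau$, define $\sigma\in GL(V)$ by
\begin{equation}\label{sigma}
\tau f=-(\sigma\otimes1)f .
\end{equation}
The algebra $B=B(f)$ of the potential $fz$ is the skew polynomial ring $A(f)[z;\sigma]$, and it is Koszul and 3-Calabi-Yau~\cite[Theorem 1.2]{BP}. It is bigraded by the degrees in $V$ and in $z$, which we record by the variables $t$ and $v$.

Write the Jordan decomposition $\sigma=se^X$, and set $f_0=(e^{X/2}\otimes1)f$ and $B_0=B(f_0)$. Extend $X$ to a derivation of $B_0$ killing $z$, and let $Y$ be the derivation $\deg_V-2\deg_z$. We shall see that $B$ is a filtered deformation of $B_0$ in the direction of the cocycle $\pi=\frac12X\cup Y$. This cocycle is a Poisson structure on $B_0$ in the sense of~\cite{BG,Xu}. Its Poisson homology $HP_\bullet(B_0,\pi)$ is the homology of $HH_\bullet(B_0)$ for the Lie derivative $L_\pi$. For (\ref{jordan}) one finds $B_0=\C[x,y,z]$ with the bracket of the potential $-x^2z$.

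To state the result, sum over the Jordan blocks of $\sigma$, of eigenvalue $\mu$ and size $m$, to form
$$\chi=\sum [\mu]\,(\zeta^{m-1}+\zeta^{m-3}+\cdots+\zeta^{1-m})\ \in\ \Z[\C^*][\zeta^{\pm1}],$$
and define integers $c(a,\mu,h)$ by
$$1-\chi t+t^2=\prod_{a\geq1,\ \mu\in\C^*,\ h\in\Z}\bigl(1-[\mu]\zeta^ht^a\bigr)^{c(a,\mu,h)}.$$

\begin{theorem}\label{T1}
Let $f$ be any non-degenerate quadratic relation in $n\geq3$ variables.

\noindent 1) The spectral sequence of the filtered algebra $B=B(f)$ degenerates, so that $\gr HH_\bullet(B)$ is canonically isomorphic to $HP_\bullet(B_0,\pi)$.

\noindent 2) For $a,k\geq1$, set
$$m_{a,k}=c(a,1,1)+\sum_{d\mid a}\ \sum_{\mu^d=\mu^k=1}c(a/d,\mu,0)+\delta_{a,k},$$
where $\delta_{a,k}=1$ if $a=2$ and $s^{k-1}=1$, and $\delta_{a,k}=0$ otherwise. Let $\varepsilon=1$ if $\sigma=1$, and $\varepsilon=0$ otherwise. Put $Q=\varepsilon t^2+\sum_{a,k\geq1}m_{a,k}t^av^k$. The reduced cyclic homology $\overline{HC}_i(B)$ vanishes for $i\geq 3$, and for $i=0,1,2$ its Hilbert series is
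$$P_0=Q+\frac{v}{1-v}+\sum_{a,\mu,h}\frac{c(a,\mu,h)\,t^a}{1-t^a},\qquad P_1=Q+P_2,\qquad P_2=t^2v\sum_{j\geq0,\ \sigma^j=1}v^j .$$
The series of $HH_0(B),\dots,HH_3(B)$ are $1+P_0$, $P_0+P_1$, $P_1+P_2$ and $P_2$.
\end{theorem}

For $n=2$, the only algebra with $X\neq0$ is (\ref{jordan}), and the others are quantum affine spaces. Thus Theorem~\ref{T1}, together with~\cite{BP} and~\cite{Wa}, settles the whole family. Cohomology follows from $HH^\bullet(B)\cong HH_{3-\bullet}(B)$. When $\sigma=1$, the algebra $A(f)$ is preprojective and its homology is known from~\cite{CEG,EG1}.

The second class consists of the algebras of \emph{solvable type}~\cite{KW}. Such an algebra $A$ has generators $x_1,\dots,x_n$ of positive integral degrees $d_1,\dots,d_n$, the ordered monomials form a basis, and
$$x_ix_j=q_{ij}x_jx_i+r_{ij}\qquad(i<j),$$
where $q_{ij}\in\C^*$ and $r_{ij}$ is a combination of ordered monomials of degree $<d_i+d_j$. We put $q_{ji}=q_{ij}^{-1}$ and $q_{ii}=1$. Examples are Sridharan algebras, quantized Weyl algebras, quantum matrices and the algebras $B(f)$ with $n=2$. The degree filters $A$ and its Hochschild homology.

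\begin{theorem}\label{T2}
Let $A$ be of solvable type, and assume that the group $\Gamma$ generated by the $q_{ij}$ is torsion-free. Choose any injective homomorphism $\ell:\Gamma\to(\C,+)$, and set $\lambda_{ij}=\ell(q_{ij})$. Then $S=\C[x_1,\dots,x_n]$ has a Poisson bracket
\begin{equation}\label{bracket}
\{x_i,x_j\}=\lambda_{ij}x_ix_j+(\text{terms of degree}<d_i+d_j)
\end{equation}
with the following properties.

\noindent 1) There is an isomorphism of filtered spaces $HH_\bullet(A)\cong HP_\bullet(S)$ taking the Connes operator to the de Rham differential.

\noindent 2) $HC_\bullet(A)$ is the cyclic homology of the mixed complex formed by $\Omega^\bullet(S)$, the Poisson boundary and the de Rham differential.

\noindent 3) $A$ is Calabi-Yau if and only if the bracket is unimodular.

\noindent Conversely, every Poisson bracket of the form (\ref{bracket}) is related in this way to an algebra of solvable type with factors $q_{ij}$. If $q\neq1$ is a root of unity, no Poisson bracket on $\C[x,y]$ satisfies 1) for the quantum plane $xy=qyx$.
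\end{theorem}

Hence (Q) has a positive answer for all algebras of solvable type with factors in a given subgroup of $\C^*$ if and only if this subgroup is torsion-free. For $\Gamma=\{1\}$ the theorem is a direct application of formality, and the formal analogue of 3) is due to Dolgushev~\cite{Do}. The difficulty is to reach values such as $q=2$, which are neither formal nor generic.

The closest earlier comparisons concern cohomology. Towers~\cite{To} treated the $2\times2$ quantum matrices. Matviichuk, Pym and Schedler~\cite{MPS} matched filtered quadratic deformations of a quantum affine space with Poisson deformations, under a non-degeneracy condition on $q$. Our proof makes the bracket $\lambda_{ij}x_ix_j$ affine by adding symplectic variables. The Duflo formula then gives the linear part of the formality morphism, and this is enough to specialize the formal parameter. The last step is in the spirit of Kaledin's work on formality in families~\cite{Kal}.

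Unlike Theorem~\ref{T1}, Theorem~\ref{T2} does not give a canonical isomorphism, and it does not cover elliptic algebras. We have no general formula for the bracket, but weights often determine it, as in Corollary~\ref{nodal}. Section 2 proves Theorem~\ref{T1}. Sections 3 to 5, which do not depend on it, prove Theorem~\ref{T2}.

\section{Poisson homology and Hochschild homology of the algebras $B(f)$}

In this section $n\geq3$. Applying (\ref{sigma}) twice shows that $\sigma$ fixes $f$. Hence $s$ fixes $f$ and $X$ kills it. For $\gamma\in\C$, set
$$f_\gamma=(e^{-\gamma X/2}\otimes1)f_0,\qquad A_\gamma=A(f_\gamma).$$
Then $f_1=f$, and the automorphism attached to $f_\gamma$ by (\ref{sigma}) is $se^{\gamma X}$. Each $A_\gamma$ is Koszul of global dimension 2~\cite[Proposition 2.1]{BP}.

The tensor $f_0$ pairs the eigenspaces $V_\mu$ and $V_{1/\mu}$ of $s$. It is skew on $V_1$ and symmetric on $V_{-1}$. Its stabilizer commutes with $s$ and is the product of $Sp(V_1)$, $O(V_{-1})$ and general linear groups, so it is reductive. By the Jacobson-Morozov theorem, $\mathfrak{sl}_2$ acts on $V$, killing $f_0$ and commuting with $s$, with $X$ as lowering operator. We call the $\mathfrak{sl}_2$-weight the \emph{height}, and give $z$ height 0. Thus $X$ lowers the height by 2. Graded by degree, eigenvalue of $s$ and height, $A_0$ has Hilbert series $(1-\chi t+t^2)^{-1}$. Forgetting the height, the same holds for all $A_\gamma$.

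\begin{lemma}
The algebra $B$ is isomorphic to the space $B_0$ with the product $b\circ b'=e^{yX/2}(b)\,b'$, where $Y(b')=yb'$.
\end{lemma}

\begin{proof}
This product is a twist in the sense of~\cite{Zh}. It is associative, and $V$ and $z$ generate. It kills $f$ because $(e^{X/2}\otimes1)f=f_0$, and $z\circ x=s(x)z=\sigma(x)\circ z$ for $x\in V$. So $B$ maps onto $(B_0,\circ)$, and both have the same Hilbert series.
\end{proof}

Thus $b\circ b'=bb'+\pi(b,b')+\cdots$, where the successive terms lower the height by $0,2,4,\dots$. The height filtration is finite in each bidegree. It gives the spectral sequence of Theorem~\ref{T1}, which starts from $HH_\bullet(B_0)$ and has $L_\pi$ as its first differential. In particular, in each bidegree,
\begin{equation}\label{ineq}
\dim HH_i(B)\leq\dim HP_i(B_0,\pi).
\end{equation}

\begin{lemma}\label{normal}
A homogeneous element $r\in A_\gamma$ such that $Vr=rV$ is a scalar.
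\end{lemma}

\begin{proof}
Choose a basis of $V$ in which $x_n^2$ does not occur in $f_\gamma$. For the lexicographic order, the leading word of $f_\gamma$ is $x_nx_l$ with $l<n$. It does not overlap itself, so the words avoiding it form a basis of $A_\gamma$.

Suppose that $r\neq0$ has positive degree and leading word $m$. Those words $x_im$ and $mx_i$ which avoid $x_nx_l$ are leading words of elements of $Vr=rV$. There are at least $n-1$ of each kind. If $m$ is not a power of a letter, no word is of both kinds. Otherwise exactly one is, and one of the two kinds has $n$ members. In either case $2n-2\leq\dim Vr\leq n$, which is impossible.
\end{proof}

We need a twisted form of Igusa's formula~\cite{Ig}. Let $\Lambda$ be a connected, locally finite graded algebra with an additional grading by an abelian group. Let $g$ be a character of the group of multidegrees, viewed as an automorphism of $\Lambda$. Write $H_\bullet(\Lambda,g)$ for the Hochschild homology with coefficients in $\Lambda$, the left action being twisted by $g$. The $g$-invariant chains are a direct summand of the complex. They form a cyclic module for the rotation
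$$r_0\otimes\cdots\otimes r_p\mapsto g(r_p)\otimes r_0\otimes\cdots\otimes r_{p-1}.$$
In positive degree, its cyclic homology $HC_\bullet(\Lambda,g)$ is computed by the coinvariants of the signed rotation on $\Lambda_+^{\otimes(\bullet+1)}$, and $HC_0=H_0$.

\begin{lemma}\label{euler}
If $\Lambda$ has Hilbert series $\prod_\alpha(1-e^\alpha)^{-c_\alpha}$, the Euler characteristic of $HC_\bullet(\Lambda,g)$ in positive degrees is $\sum_{g(\alpha)=1}c_\alpha\, e^\alpha/(1-e^\alpha)$.
\end{lemma}

\begin{proof}
Take a homogeneous basis of $\Lambda_+$ as an alphabet, and let $w$ run over the primitive cyclic words. If $w$ has length $l$ and multidegree $\alpha$, then $w^d$ survives in the coinvariants exactly when $g(\alpha)=(-1)^{l(d-1)}$. It has homological degree $ld-1$, and the surviving words form a basis. By Lyndon factorization, the Hilbert series is $\prod_w(1-(-1)^le^\alpha)$.

It suffices to compare the contributions of each $w$. For even $l$, the factor is $1-e^\alpha$, and $w$ contributes $-\sum_{d\geq1}e^{d\alpha}$ when $g(\alpha)=1$. For odd $l$, the factor is $(1-e^{2\alpha})/(1-e^\alpha)$. Then $w$ contributes $\sum_{d\ \mathrm{odd}}e^{d\alpha}$ when $g(\alpha)=1$, and $-\sum_{d\ \mathrm{even}}e^{d\alpha}$ when $g(\alpha)=-1$. In all other cases it contributes nothing. This agrees with the formula.
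\end{proof}

For $a,k\geq1$, let $N^\gamma_{a,k}$ be the $s$-invariant part of $H_0(A_\gamma,s^{-k})$ in degree $a$. The operator $X$ acts on it, and $N^0_{a,k}$ is an $\mathfrak{sl}_2$-module.

\begin{proposition}\label{HH0}
For $a,k\geq1$ we have $HH_0(B_0)_{a,k}=N^0_{a,k}$ and
$$\dim HH_0(B)_{a,k}=\dim N^0_{a,k}/XN^0_{a,k}=m_{a,k}.$$
\end{proposition}

\begin{proof}
We omit the indices $a,k$ from $N$.

\emph{The character of $N^0$.} Let $g=s^{-k}$ and write $f_\gamma=\sum f_{ij}x_i\otimes x_j$. By the Koszul resolution, $H_2(A_\gamma,g)$ consists of the $r\otimes f_\gamma$ such that
$$\sum f_{ij}\bigl(rx_i\otimes x_j+g(x_j)r\otimes x_i\bigr)=0 .$$
This forces $rV=Vr$. By Lemma~\ref{normal}, $H_2(A_\gamma,g)$ lives in degree 2, and by (\ref{sigma}) it is $\C f_\gamma$ if $gse^{\gamma X}=1$ and zero otherwise. The higher $H_i$ vanish. In degree $a$ we have $HC_i=0$ for $i\geq a$. Descending induction in the Connes exact sequence therefore gives, in positive degrees,
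\begin{equation}\label{HC1}
HC_i(A_\gamma,g)=0\quad(i\geq2),\qquad HC_1(A_\gamma,g)\cong H_2(A_\gamma,g).
\end{equation}
This also holds for $k=0$. By Lemma~\ref{euler}, $\dim N^\gamma$ does not depend on $\gamma$ if $a\neq2$, and $N^0$ has character
$$\delta_{a,k}+\sum_{d\mid a}\ \sum_{\mu^d=\mu^k=1}\ \sum_h c(a/d,\mu,h)\,\zeta^{dh}.$$
The dimension of $N^0/XN^0$ is the sum of the coefficients of $\zeta^0$ and $\zeta^1$, which is $m_{a,k}$.

\emph{Reduction to $N^\gamma$.} The space $[B,B]$ is spanned by commutators with generators. Hence $HH_0(B)_{a,k}$ is the space of $\sigma$-coinvariants of $H_0(A_1,\sigma^{-k})$ in degree $a$. For $B_0$ this proves the first assertion. For $B$, it is the quotient of $V^{\otimes a}$ by the ideal $(f_1)$ and by the images of $1-\sigma$ and $1-T_{\sigma^{-k}}$, where $T_g(v_1\cdots v_a)=g(v_a)v_1\cdots v_{a-1}$.

Consider $D=\bigotimes_{i=1}^ae^{-ikX/a}$. It commutes with $\sigma$, and it takes the degree $a$ part of $(f_1)$ to that of $(f_\gamma)$, where $\gamma=1-2k/a$. Moreover
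$$D\,T_{\sigma^{-k}}D^{-1}=(e^{-kX/a})^{\otimes a}\,T_{s^{-k}}.$$
Taking coinvariants for $\sigma$ amounts to taking them for $s$ and for $X$. Therefore $HH_0(B)_{a,k}\cong N^\gamma/XN^\gamma$.

\emph{Independence of $\gamma$.} Filter $N^\gamma$ by height. The top component of $f_\gamma$ is $f_0$, so there is an $X$-equivariant surjection $N^0\to\gr N^\gamma$. If $a\neq2$, it is bijective by the equality of dimensions. Then $X^j:\gr_jN^\gamma\to\gr_{-j}N^\gamma$ is bijective for all $j\geq0$. So the height filtration is the monodromy filtration of $X$~\cite[1.6]{De}, whose graded dimensions determine the Jordan type. Hence $X$ has the same Jordan type on $N^\gamma$ and on $N^0$.

If $a=2$, then $f_\gamma-f_0$ is a sum of vectors of negative height, so it lies in $X(V\otimes V)$. Thus $N^\gamma/XN^\gamma=N^0/XN^0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We work in a fixed bidegree $(a,k)\neq(0,0)$. For $B$ and $B_0$, the Connes sequence splits as $HH_i\cong\overline{HC}_i\oplus\overline{HC}_{i-1}$~\cite[4.1]{Lo}. So $\overline{HC}_2\cong HH_3$, and $\overline{HC}_i=0$ for $i\geq3$. Lemma~\ref{euler} gives, for both algebras,
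\begin{equation}\label{chi}
P_0-P_1+P_2=\frac v{1-v}+\sum_{a,\mu,h}\frac{c(a,\mu,h)\,t^a}{1-t^a}.
\end{equation}
By Calabi-Yau duality, $HH_3(B)$ is the center of $B$ shifted by the bidegree $(2,1)$. By Lemma~\ref{normal}, the center is spanned by the $z^j$ with $\sigma^j=1$. This gives $P_2$. The part of $P_0$ with $a,k\geq1$ is given by Proposition~\ref{HH0}. The part with $a=0$ is spanned by the powers of $z$. The part with $k=0$ comes from $HH_0(A_1)$ and is given by (\ref{HC1}) and Lemma~\ref{euler}. Now (\ref{chi}) gives $P_1$, and 2) is proved.

For 1) we may assume $X\neq0$. Let $\sB$ be the Connes operator, and let $\iota_E$ be the cap product with the Euler derivation of the total degree. On $HH_\bullet(B_0)$, the Cartan formulas show that both anticommute with $L_\pi$ and that $[\sB,\iota_E]$ is multiplication by $a+k$. So the complex $(HH_\bullet(B_0),L_\pi)$ is the direct sum of a complex on $\overline{HC}_\bullet(B_0)$ and of its shift. Thus $\dim HP_i=p_i+p_{i-1}$, where only $p_0,p_1,p_2$ can be non-zero, and $p_0-p_1+p_2$ is given by (\ref{chi}). It is therefore enough to prove equality in (\ref{ineq}) for $i=0$ and $i=3$.

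Let $i=0$. The case $a=0$ is clear. Suppose $a,k\geq1$, and let $r\in A_0$ be fixed by $s$. Then $rz^{k-1}\otimes z$ is a Hochschild cycle of $B_0$, which $L_\pi$ sends to $-X(r)z^k$. So $HP_0$ is a quotient of $N^0/XN^0$, and Proposition~\ref{HH0} gives equality.

Suppose $k=0$. By 2), $HH_0(B)$ and $HH_0(B_0)$ have the same dimension unless $a=2$ and $s=1$, in which case the dimensions differ by one. In that case $f_0$ is skew, and it is a Hochschild 1-cycle. Its image under $L_\pi$ is the non-zero symmetric tensor $(X\otimes1)f_0$ in $HH_0(B_0)_{2,0}=S^2V$. Again equality holds.

Let $i=3$. The space $HH_3(B)$ is a line in bidegree $(2,1)$, so $L_\pi$ kills the fundamental class $\omega$ of $B_0$. A basis of $HH_3(B_0)$ is formed by the $z^j\cap\omega$ with $s^j=1$, and
$$L_\pi(z^j\cap\omega)=\pm[\pi,z^j]\cap\omega=\pm j\,(z^jX)\cap\omega .$$
The non-zero derivation $z^jX$ is not inner, because the elements of bidegree $(0,j)$ are central. As the cap product with $\omega$ is bijective, $HP_3=\C\omega$.
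\end{proof}

\section{Quantum affine spaces and specialization}

From now on $q$, $\Gamma$, $\ell$ and $\lambda$ are as in Theorem~\ref{T2}. Let $A_q$ be the algebra with relations $x_ix_j=q_{ij}x_jx_i$. Both $A_q$ and $S$ are graded by \emph{weights} in $\Z^n$, with $x_i$ of weight $e_i$. Put
$$\theta_i=x_i\,\partial/\partial x_i,\qquad \pi_0=\sum_{i<j}\lambda_{ij}\,\theta_i\wedge\theta_j,\qquad\lambda(\alpha,\beta)=\sum_{i,j}\lambda_{ij}\alpha_i\beta_j .$$

By a \emph{pair} we mean an $L_\infty$-algebra $\mathfrak g$ together with an $L_\infty$-module over $\mathfrak g\times\C\sB$, where $\sB$ has weight 0 and cohomological degree $-1$. A morphism of pairs is an $L_\infty$-morphism $\Phi$ together with a morphism of modules over $\Phi\times\mathrm{id}$. All operations and morphisms preserve weights. A pair is \emph{minimal} if its differentials vanish, and an \emph{isotopy} is a morphism whose linear part is the identity. Over a field of characteristic zero, homotopy transfer provides minimal models, and quasi-isomorphisms have quasi-inverses.

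Let $\mathcal P$ be the pair formed by the polyvector fields and the forms of $S$, with the differentials $[\pi_0,\cdot\,]$ and $L_{\pi_0}$, where $\sB$ acts by the de Rham differential $\mathrm d$. Let $\mathcal H(A_q)$ be the pair formed by the normalized Hochschild cochains and chains of $A_q$, with the Connes operator. For cochains we always take the direct sum of the weight spaces.

\begin{theorem}\label{formality}
The pairs $\mathcal P$ and $\mathcal H(A_q)$ are quasi-isomorphic.
\end{theorem}

Until the last step of the proof we assume that
\begin{equation}\label{CY}
\textstyle\sum_j\lambda_{ij}=0\quad\text{for all } i.
\end{equation}

Set $K=\C((\hbar))$ and $\kappa(a)=\sinh(a/2)/(a/2)$. The series $\hbar^je^{\hbar a}$, for $j\in\Z$ and $a\in\ell(\Gamma)$, are linearly independent. So there is a homomorphism $\rho$ from their span to $\C$ with
$$\rho(\hbar)=1,\qquad\rho(e^{\hbar\ell(\gamma)})=\gamma\quad(\gamma\in\Gamma).$$
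It extends to the ring obtained by inverting the $e^{\hbar a}-1$ for $0\neq a\in\ell(\Gamma)$. Adjoin to that ring the series $e^{\hbar a/2}$ and $\kappa(\hbar a)^{1/2}$, which are square roots of units, and call the result $R\subset K$. This last extension is integral, so $\rho$ extends to $\rho:R\to\C$.

Let $\mathcal A$ be $R\otimes S$ with the product
\begin{equation}\label{moyal}
x^\alpha*x^\beta=e^{\hbar\lambda(\alpha,\beta)/2}x^{\alpha+\beta}.
\end{equation}
Then $\mathcal A\otimes_\rho\C\cong A_q$. For an $R$-algebra $R'$, let $\mathcal H_{R'}$ be the Hochschild pair of $\mathcal A\otimes_RR'$ over $R'$, with $\sB$ acting by $\hbar^{-1}$ times the Connes operator.

We recall the Koszul complexes (compare~\cite{Wa} and~\cite[Sections 2 and 3]{MPS}). Let $M$ be the subquotient of the Laurent polynomials spanned by the $x^\beta$ with $\beta\in E_1\times\cdots\times E_n$, where each $E_i$ is $\N$, $\Z$ or $\Z_{<0}$. Formula (\ref{moyal}) makes $R\otimes M$ an $\mathcal A$-bimodule. Fix a weight $\alpha$ and set $a_i=\lambda(\alpha,e_i)$.

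In weight $\alpha$, the Poisson cochain complex and the Koszul cochain complex with these coefficients have the same basis. It consists of the $x^\alpha\theta_P$, for $P\subset\{1,\dots,n\}$ such that $x^\alpha\prod_{i\in P}x_i$ is a monomial of $M$. Up to sign, the two differentials are the exterior multiplications by
\begin{equation}\label{koszul}
\sum_ia_i\,\theta_i\qquad\text{and}\qquad\sum_i(e^{-\hbar a_i}-1)\,\theta_i .
\end{equation}
The cup product with $\theta_j$ is also exterior multiplication. Each coefficient in (\ref{koszul}) is either zero on both sides or invertible on both sides. So either both differentials vanish, or both complexes are contractible. For $M=S$, the cohomology is non-zero exactly when all $\alpha_i\geq-1$ and
\begin{equation}\label{contrib}
a_i\neq0\ \Longrightarrow\ \alpha_i=-1 .
\end{equation}
By (\ref{CY}), the form $\mathrm dx_1\wedge\cdots\wedge\mathrm dx_n$ and the top Koszul generator of $\mathcal A$ are cycles. The cap products with these fundamental cycles identify the above cochain complexes for $M=S$ with the Poisson and Koszul chain complexes.

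The bar resolution of $\mathcal A$ contracts onto its Koszul resolution by bimodule maps preserving weights. It follows that the complexes of $\mathcal H_{R'}$ contract onto their cohomology, naturally in $R'$. Homotopy transfer then gives a minimal pair over $R$, free of finite rank in each weight. Its base changes to $K$ and along $\rho$ are minimal models of $\mathcal H_K$ and of $\mathcal H(A_q)$.

\begin{lemma}\label{special}
Let $m^0$ be a minimal pair structure on a complex space $H$ which is finite-dimensional in each weight. Let $m$ be a minimal pair structure on $R\otimes H$. If $m$ is isotopic to $m^0$ over $K$, then $\rho(m)$ is isotopic to $m^0$ over $\C$.
\end{lemma}

\begin{proof}
View structures as coderivations, and isotopies as automorphisms, of the symmetric coalgebra on the shift of $H\oplus\C\sB$. Let $\mathcal E$ be a finite set of finite multisets of weights, stable under taking sub-multisets and under replacing two members by their sum. Every finite set of finite multisets lies in such an $\mathcal E$. The symmetric tensors whose factors have weights forming a member of $\mathcal E$ span a finite-dimensional subcoalgebra. It is stable under all structures and all isotopies.

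The restrictions of the isotopies form a unipotent algebraic group, which acts by conjugation on the endomorphisms of this subcoalgebra. Orbits of a unipotent group in an affine variety are closed~\cite{Ro}. The polynomials defining the orbit of $m^0$ vanish at $m$ in $K$, hence in $R$, hence they vanish at $\rho(m)$. So the restriction of $\rho(m)$ lies in that orbit.

An isotopy from $m^0$ to $\rho(m)$ is a solution of a polynomial system in countably many unknowns. We have shown that each finite subsystem is solvable, so the system generates a proper ideal. The residue field of a maximal ideal containing it has countable dimension over $\C$, and is therefore $\C$.
\end{proof}

To apply the lemma, we need a quasi-isomorphism over $K$ whose \emph{linear part} is defined and invertible over $R$. Nothing is required of its higher terms.

\section{Linearization of the bracket $\pi_0$}

We use the following facts about an affine space.

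\smallskip
(a) Kontsevich's $L_\infty$-morphism $\mathcal U$ from polyvector fields to cochains~\cite{Ko}, and Shoikhet's morphism of modules $\mathcal S$ from chains to forms~\cite{Sh1}, have the Hochschild-Kostant-Rosenberg maps as linear parts. The higher terms of $\mathcal U$ vanish when one argument is a linear vector field. The morphism $\mathcal S$ takes the Connes operator to $\mathrm d$~\cite{Wi}.

(b) After twisting by $\hbar\Pi$, for a Poisson bivector $\Pi$, the linear parts preserve cup and cap products up to homotopy (\cite[Section 8]{Ko}, \cite[Theorem A and Sections 4, 5]{CR}). These homotopies, like $\mathcal U$ and $\mathcal S$, are sums over graphs. Each term is built from products, derivatives in the affine coordinates and contractions of indices.

(c) Let $\Pi$ be the linear structure on the dual of a Lie algebra $\mathfrak b$, and let $\star$ be its star product. The twisted linear part of $\mathcal U$ is the identity on functions. The Duflo map, which is the constant coefficient operator $\det\kappa(\hbar\operatorname{ad})^{1/2}$ followed by symmetrization, is an isomorphism from the star algebra to the enveloping algebra of $(\mathfrak b,\hbar[\,,])$ (\cite[8.3]{Ko}, \cite{Sh2}).
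\smallskip

Let $U$ have basis $u_1,\dots,u_n,v_1,\dots,v_n$, with the non-degenerate constant bracket
$$\{u_i,u_j\}=-\lambda_{ij},\qquad\{v_i,u_j\}=\delta_{ij},\qquad\{v_i,v_j\}=0 .$$
Let $F=S\otimes\C[u,v]$, and let $\Pi$ be the sum of $\pi_0$ and this bracket. The functions $y_i=x_ie^{u_i}$ satisfy
$$\{y_i,y_j\}=0,\qquad\{\xi,y_i\}=\{\xi,u_i\}\,y_i\quad(\xi\in U).$$
So the $y_i$, the space $U$ and the constant 1 span a Lie algebra $\mathfrak b$. In the coordinates $(y,u,v)$, $\Pi$ is the linear structure of $\mathfrak b^*$, restricted to the hyperplane where the central element equals 1. No graph differentiates in the central variable, so (c) applies on this hyperplane. \emph{We use $\mathcal U$ and $\mathcal S$ in the coordinates $(y,u,v)$.}

These morphisms still preserve $F$. Indeed, give $y^\alpha e^{-\beta\cdot u}p(u,v)$ the bidegree $(\alpha,\beta)$ when $p$ is a polynomial, and give $\mathrm dy_i$ and $\partial/\partial y_i$ the bidegrees $(e_i,0)$ and $(-e_i,0)$. Graph operations preserve the bidegree. The functions, forms and polyvector fields of $F$ of weight $\alpha$ are exactly those of bidegree $(\alpha,\alpha)$. Hence all maps and homotopies in (a) and (b) restrict to $F$ and preserve weights. The same is true after inverting some of the $x_i$.

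Denote by $*$ the tensor product of (\ref{moyal}) with the Moyal product of $\C[u,v]$. It is the product $\exp(\hbar\Pi/2)$ formed with the commuting vector fields $\theta_i$, $\partial/\partial u_i$, $\partial/\partial v_i$. Let $\partial_i$ be the vector field killing the $y_j$ with $\partial_i\xi=\{\xi,u_i\}$ for $\xi\in U$. Note that $\theta_i=y_i\,\partial/\partial y_i$.

\begin{lemma}\label{duflo}
The operator $G=\prod_i\kappa(\hbar\partial_i)^{\theta_i+1/2}$ is a weight preserving isomorphism from $(F[[\hbar]],\star)$ to $(F[[\hbar]],*)$. This remains true after inverting some of the $x_i$, and
$$G(x^\alpha)=\prod_i\kappa(\hbar a_i)^{\alpha_i+1/2}\,x^\alpha,\qquad a_i=\lambda(\alpha,e_i).$$
\end{lemma}

\begin{proof}
The $*$-commutator of two elements of $\mathfrak b$ is $\hbar$ times their bracket. So the enveloping algebra maps to the $*$-algebra, and we compute the symmetrization there. Let $\xi\in U$, $\eta=\sum t_iy_i$ and $\eta'=\sum\kappa(\hbar\partial_i\xi)\,t_iy_i$. Since the $y_i$ span an abelian ideal of $\mathfrak b$,
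$$\exp_*(\xi+\eta)=e^{\xi/2}*e^{\eta'}*e^{\xi/2}=e^{\xi+\eta'}.$$
The symmetrization is therefore $\prod_i\kappa(\hbar\partial_i)^{\theta_i}$. The eigenvalues of $\operatorname{ad}(\xi+\eta)$ are the $\partial_i\xi$ and zeros, so the Duflo factor is $\prod_i\kappa(\hbar\partial_i)^{1/2}$.

By (c), $G$ takes $\star$ to $*$ on polynomials in $(y,u,v)$. At each order in $\hbar$ this is an identity of bidifferential operators, so it holds for all our functions. Finally, $G$ preserves the bidegree, and $x^\alpha=y^\alpha e^{-\alpha\cdot u}$ has eigenvalue $a_i$ for $\partial_i$ and $\alpha_i$ for $\theta_i$.
\end{proof}

\begin{proposition}\label{lattice}
There is a quasi-isomorphism $K\otimes\mathcal P\to\mathcal H_K$ whose linear part maps $R\otimes H(\mathcal P)$ onto $H(\mathcal H_R)$.
\end{proposition}

\begin{proof}
\emph{Construction.} In the three pairs below, we complete each weight space $\hbar$-adically, invert $\hbar$, and divide the action of $\sB$ by $\hbar$. Let $\mathcal P(F)$ be the Poisson pair of $\hbar\Pi$. Let $\mathcal H(F)$ and $\mathcal H(S)$ be the Hochschild pairs for the product $*$. We construct quasi-isomorphisms
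\begin{equation}\label{zigzag}
K\otimes\mathcal P\longrightarrow\mathcal P(F)\ \simeq\ \mathcal H(F)\longleftarrow\mathcal H(S)\longrightarrow\mathcal H_K .
\end{equation}

The first arrow multiplies $p$-vectors by $\hbar^{p-1}$. It multiplies $p$-forms by $\hbar^{-p}$ and by the volume form in $(u,v)$. It is a strict morphism of pairs, and a quasi-isomorphism by the polynomial Poincar\'e lemma for the symplectic factor.

The middle equivalence is given by $\mathcal U$ and $\mathcal S$, twisted by $\hbar\Pi$, and by $G$. Before $\hbar$ is inverted, the linear parts reduce modulo $\hbar$ to the Hochschild-Kostant-Rosenberg maps. These do not depend on coordinates, and they are quasi-isomorphisms for the polynomial ring $F$.

The next arrow sends a cochain $\varphi$ to the cochain
$$(b_1\otimes w_1,\dots,b_p\otimes w_p)\mapsto\varphi(b_1,\dots,b_p)\otimes(w_1*\cdots*w_p).$$
It sends a chain to its shuffle product with the normalized cycle $1\otimes\operatorname{Alt}(u_1,\dots,v_n)$ of the Weyl algebra. The map on cochains respects insertions, hence brackets and cup products. The extended cochain vanishes as soon as one argument is of the form $1\otimes w$, since $\varphi$ is normalized. Therefore the shuffle product commutes with Lie derivatives, and with cap products up to sign. It also commutes with the Connes operator. Indeed, both composites are the signed sum of all tensors starting with 1 in which the entries of the given chain occur in their cyclic order and the $u_i,v_i$ occur in any order and position.

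So this arrow is a strict morphism of pairs. To see that it is a quasi-isomorphism, replace bar resolutions by Koszul resolutions over $\C[[\hbar]]$. The Koszul complexes of the Weyl algebra are polynomial de Rham complexes with differential multiplied by $\hbar$. They contract onto the unit and onto the above cycle, by homotopies with a simple pole in $\hbar$, and these homotopies extend to the completions.

The last arrow in (\ref{zigzag}) is the inclusion, and the same Koszul complexes compute both sides. Let $\Psi$ be the isomorphism induced by (\ref{zigzag}) on cohomology and on homology. Write $\doteq$ for equality up to a sign and a power of $\hbar$ depending only on the degrees. By (b), $\Psi$ preserves cup and cap products in this sense. By (a), and because $G$ preserves weights, $\Psi(\theta_j)=\theta_j$.

\emph{The linear part on cohomology.} Fix a weight $\alpha$ in which the cohomology is non-zero. Let $I=\{i:a_i\neq0\}$, so that $\alpha_i=-1$ for $i\in I$ by (\ref{contrib}). For $J\subset I$, let $S_J$ be obtained from $S$ by inverting the $x_j$ with $j\in J$ or $j\notin I$. There is an exact \v Cech sequence
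$$0\to S_\emptyset\to\bigoplus_{|J|=1}S_J\to\cdots\to S_I\to M\to0,$$
where $M$ is spanned by the $x^\beta$ with $\beta_i<0$ for all $i\in I$. If $I$ is empty, we simply have $M=S_\emptyset$.

By (\ref{koszul}), the Poisson and Hochschild cohomologies with coefficients in $S_J$ vanish in weight $\alpha$ when $J\neq\emptyset$. So, in this weight, the iterated connecting map $\Delta$ is an isomorphism from the cohomology with coefficients in $M$ to that with coefficients in $S_\emptyset$. It raises the degree by $|I|$. On the Hochschild side, it is an isomorphism \emph{over $R$}.

The class $[x^\alpha]$ generates the cohomology of $M$ in degree zero. Hence, by (\ref{koszul}), the classes $\theta_P\,\Delta[x^\alpha]$ with $P\cap I=\emptyset$ form a basis of the cohomology of $S_\emptyset$ in weight $\alpha$. The cohomology of $S$ embeds as the span of those classes for which $P$ contains every $j\notin I$ with $\alpha_j=-1$. These statements hold over $\C$ on the Poisson side and over $R$ on the Hochschild side.

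The linear maps on cochains in (\ref{zigzag}) are defined with coefficients in each $S_J$, compatibly with inclusions, and so also with coefficients in $M$. They are quasi-isomorphisms for the same reasons as before. Hence $\Psi$ commutes with $\Delta$. In degree zero, $\Psi\doteq G$ by (c). Lemma~\ref{duflo} now gives
\begin{equation}\label{linear}
\Psi\bigl(\theta_P\,\Delta[x^\alpha]\bigr)\doteq\prod_{i\in I}\kappa(\hbar a_i)^{-1/2}\ \theta_P\,\Delta[x^\alpha].
\end{equation}
The factor is a unit of $R$, as required.

\emph{The linear part on homology.} In weight $(1,\dots,1)$ and degree $n$, both homologies are spanned by the fundamental class. After multiplying the morphism of modules by an element of $K^*$, we may assume that $\Psi$ preserves this class. The cap product with it is an isomorphism from cohomology to homology, over $\C$ and over $R$ respectively. The assertion therefore follows from (\ref{linear}) and the compatibility with cap products.
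\end{proof}

\begin{proof}[Proof of Theorem~\ref{formality}]
Assume (\ref{CY}). Use the linear part of Proposition~\ref{lattice} to identify $H(\mathcal H_R)$ with $R\otimes H(\mathcal P)$. The two minimal models become isotopic over $K$. Lemma~\ref{special} then gives a quasi-isomorphism $\mathcal P\to\mathcal H(A_q)$, which acts on cohomology by the specialization of (\ref{linear}).

In general, add a variable $x_0$ with $q_{i0}=\prod_jq_{ij}^{-1}$. The group $\Gamma$ is unchanged, and (\ref{CY}) now holds. Let $\mathcal P'$ and $\mathcal H'$ be the parts of the enlarged pairs of weight zero in $x_0$. They are quasi-isomorphic by the first case, and their modules are those of $\mathcal P$ and $\mathcal H(A_q)$. Restriction gives strict morphisms $\mathcal P'\to\mathcal P$ and $\mathcal H'\to\mathcal H(A_q)$.

If $\mathcal P$ has cohomology in weight $\alpha$, then (\ref{contrib}) gives
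$$a_0=-\sum_{i\geq1}a_i=\sum_{i\geq1}\alpha_ia_i=\lambda(\alpha,\alpha)=0.$$
By (\ref{koszul}), both restrictions therefore induce on cohomology the quotient by the multiples of $\theta_0$. These multiples correspond to each other under (\ref{linear}).

A polyvector field $\gamma$ of $S$ has a unique divergence-free lift $\gamma+\theta_0\wedge\gamma'$ to $\mathcal P'$. The lift of $\pi_0$ is the enlarged bivector, and divergence-free fields are closed under the Schouten bracket. So lifting is a strict section $\mathcal P\to\mathcal P'$. The composite $\mathcal P\to\mathcal P'\to\mathcal H'\to\mathcal H(A_q)$ is then a quasi-isomorphism.
\end{proof}

\section{Algebras of solvable type}

\begin{proof}[Proof of Theorem~\ref{T2}]
Identify $A$ with $A_q$ by means of the ordered monomials. Let $\Sigma$ be the semigroup generated by the weights $\beta-e_i-e_j$, where $x^\beta$ occurs in $r_{ij}$. These generators are finite in number and have negative degree. Reordering monomials shows that the product of $A$ is that of $A_q$ plus a sum $\eta=\sum_{\alpha\in\Sigma}\eta_\alpha$ of normalized 2-cochains, with $\eta_\alpha$ of weight $\alpha$. Associativity is the Maurer-Cartan equation for $\eta$.

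Choose a quasi-isomorphism $\Phi:\mathcal H(A_q)\to\mathcal P$, and set
\begin{equation}\label{partner}
\pi=\pi_0+\sum_{k\geq1}\frac1{k!}\,\Phi_k(\eta,\dots,\eta).
\end{equation}
The degrees of polyvector fields are bounded below, so this sum is finite. Thus $\pi$ is a Poisson bivector of the form (\ref{bracket}), and $\pi-\pi_0$ has its weights in $\Sigma$.

Twist the morphism of modules by $\eta$. The sums are finite on each chain, since forms have non-negative degree. We obtain a morphism of $L_\infty$-modules over $\C\sB$ from the Hochschild complex of $A$ to $(\Omega^\bullet(S),L_\pi)$. Its linear part is filtered, and the associated graded map is the untwisted quasi-isomorphism. The filtrations are exhaustive and bounded below, so the linear part is a filtered quasi-isomorphism. It commutes with $\sB$ up to homotopy, which gives 1). The higher terms make it an $S$-morphism of mixed complexes in the sense of~\cite[2.5]{Lo}, which gives 2).

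For the converse, apply a quasi-inverse of $\Phi$ to $\pi-\pi_0$. The resulting series is finite on each pair of monomials. It defines a filtered algebra with associated graded algebra $A_q$, to which the same argument applies.

We prove 3). Let $D=d_1+\cdots+d_n$. The Koszul resolution of $A_q$ lifts to a filtered free bimodule resolution of $A$. Its last term has a single generator $e$, of degree $D$. Passing to associated graded objects shows that $\operatorname{Ext}^i_{A^e}(A,A^e)$ vanishes for $i\neq n$. For $i=n$, it is freely generated on each side by the class of $e^*$, so it is $A$ twisted by an automorphism $\nu$. The units of $A$ are scalars, so $A$ is Calabi-Yau if and only if $\nu=1$.

Now $\nu=1$ means that $e^*\mapsto1$ defines a bimodule map to $A$, that is, that $1\otimes e$ is a cycle. Equivalently, $HH_n(A)$ has a non-zero class of filtration $\leq D$. On the other side, $HP_n(S)$ has such a class exactly when $\mathrm dx_1\wedge\cdots\wedge\mathrm dx_n$ is a Poisson cycle, which is unimodularity. So 3) follows from 1).

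Finally, let $q$ have finite order $N>1$, and let $A$ be the quantum plane. By the Koszul complex, $HH_2(A)$ has one class in each weight $(Ni,Nj)$ with $i,j\geq1$, and no others. It is infinite-dimensional and has no non-zero class of filtration $\leq d_1+d_2$. For any bracket on $\C[x,y]$, the space $HP_2$ consists of the forms $g\,\mathrm dx\wedge\mathrm dy$ with $g\{x,y\}$ constant. It has dimension at most 1 if the bracket is non-zero, and it contains $\mathrm dx\wedge\mathrm dy$ otherwise. So 1) fails.
\end{proof}

For the algebra (\ref{jordan}), $\Sigma$ is generated by $\alpha=(1,-1,0)$, and no higher multiple of $\alpha$ is the weight of a bivector. So (\ref{partner}) reduces to $\Phi_1(\eta_\alpha)$. By (\ref{linear}), this is a non-zero multiple of the bracket of $-x^2z$, and we recover the comparison of~\cite{BP}. The same reasoning treats other potentials with non-isolated singularities.

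\begin{corollary}\label{nodal}
Let $q\in\C^*$ not be a root of unity, let $k,l\geq2$, and let $a,b\in\C$. The algebra defined by
$$xy=qyx,\qquad yz=qzy+ax^{k-1},\qquad zx=qxz+by^{l-1}$$
has the Hochschild and cyclic homology of the Poisson algebra of the potential $xyz+ax^k+by^l$, in the sense of Theorem~\ref{T2}.
\end{corollary}

\begin{proof}
This algebra is an Ore extension of the quantum plane, and it is of solvable type when $\deg z$ is large. Take $\ell(q)=1$. The semigroup $\Sigma$ lies in the one generated by $\alpha=(k-1,-1,-1)$ and $\beta=(-1,l-1,-1)$. A sum of two or more generators has last coordinate $\leq-2$, so it is not the weight of a bivector. Hence
$$\pi=\pi_0+\Phi_1(\eta_\alpha+\eta_\beta)=\pi_0+a'x^{k-1}\partial_y\wedge\partial_z+b'y^{l-1}\partial_z\wedge\partial_x .$$
The Koszul complex has no 1-cochains of weight $\alpha$ or $\beta$. So the class of $\eta_\alpha$ vanishes exactly when $a=0$, and that of $\eta_\beta$ exactly when $b=0$. Therefore $a'=0$ if and only if $a=0$, and $b'=0$ if and only if $b=0$. As $\alpha$ and $\beta$ are linearly independent, rescaling the variables gives the stated potential.
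\end{proof}

For $k=l=3$, these are quadratic Calabi-Yau algebras. The corresponding cubic is nodal if $ab\neq0$, and it is the union of a conic and a transversal line if exactly one of $a$, $b$ vanishes.

\end{document}
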